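\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\title{\bf\Large The product version of the Hilton--Milner theorem\\ in the whole range $n>k+\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF\subset\binom{[n]}k$ and $\cG\subset\binom{[n]}\ell$ be non-trivial cross-intersecting families with $k>\ell$. Frankl and Wang conjectured a value for the maximum of $|\cF||\cG|$ when $n\ge2k$. The conjecture is false in general, and Wu and Zhang found the true maximum for $n\ge 2k$ and $\ell\ge3$. We remove both restrictions. For all $k>\ell\ge2$ and $n>k+\ell$ we express the maximum as the largest of finitely many explicit numbers $P(T)$, indexed by sets $T$ of integers, and for $k\ge4$ we describe all extremal pairs. If $(n-k)(n-\ell)\ge n\ell$, only the Hilton--Milner-type pairs and a one-parameter family of multi-center pairs can be extremal, and this condition is asymptotically sharp. In general no $T$ can be discarded: each one is the unique maximizer for infinitely many triples $(n,k,\ell)$.
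\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$, and let $\binom Xk$ be the family of $k$-subsets of $X$. A non-empty family is \emph{non-trivial} if no element lies in all of its members. For $n>2k$, Erd\H{o}s, Ko and Rado \cite{EKR} showed that at most $\binom{n-1}{k-1}$ members of $\binom{[n]}k$ can intersect pairwise. Hilton and Milner \cite{HM} lowered the bound to $h(n,k)=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ for non-trivial families.

Families $\cF\subset\binom{[n]}k$ and $\cG\subset\binom{[n]}\ell$ are \emph{cross-intersecting} if each member of $\cF$ meets each member of $\cG$. Extending work of Pyber \cite{P}, Matsumoto and Tokushige \cite{MT} proved that $|\cF||\cG|\le\binom{n-1}{k-1}\binom{n-1}{\ell-1}$ for $n\ge2k\ge2\ell$. If $k=\ell\ge3$ and both families are non-trivial, the sharp bound is $h(n,k)^2$, by Frankl and Wang \cite{FW23,FW26} and Huang \cite{H}.

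For $k>\ell$, take intersecting sets $X\in\binom{[2,n]}k$ and $Y\in\binom{[2,n]}\ell$. The \emph{Hilton--Milner-type pair}
\[
\{X\}\cup\Big\{F\in\tbinom{[n]}k:1\in F,\ F\cap Y\ne\emptyset\Big\},\qquad
\{Y\}\cup\Big\{G\in\tbinom{[n]}\ell:1\in G,\ G\cap X\ne\emptyset\Big\}
\]
has sizes
\[
M_k=\binom{n-1}{k-1}-\binom{n-\ell-1}{k-1}+1,\qquad M_\ell=\binom{n-1}{\ell-1}-\binom{n-k-1}{\ell-1}+1 .
\]

\begin{conjecture}[Frankl--Wang \cite{FW26}]\label{conj}
If $n\ge2k>2\ell\ge4$, then non-trivial cross-intersecting families $\cF\subset\binom{[n]}k$, $\cG\subset\binom{[n]}\ell$ satisfy $|\cF||\cG|\le M_kM_\ell$.
\end{conjecture}

Counterexamples were found by Huang \cite{H} and by Bu, Feng, Huang, Lu and Wang \cite{B}. The main positive result of \cite{B} is that the conjecture holds for $\ell\ge3$ and $n>100\ell k^2$. The strongest result we know of is the following.

\begin{theorem}[Wu--Zhang \cite{WZ}]\label{thm:WZ}
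Let $n\ge2k$ and $k>\ell\ge3$. Up to isomorphism, a non-trivial cross-intersecting pair of maximum product is of Hilton--Milner type, or is the pair
\[
\Big\{F\in\tbinom{[n]}k:[2]\subset F\Big\}\cup\{[3,k+2]\},\qquad
\Big\{G\in\tbinom{[n]}\ell:G\cap[2]\ne\emptyset,\ G\cap[3,k+2]\ne\emptyset\Big\}.
\]
\end{theorem}

Cross-intersection is a real constraint as soon as $n\ge k+\ell$, and $n=k+\ell$ is easy (Remark~\ref{rem:boundary}). So Theorem~\ref{thm:WZ} leaves the range $k+\ell<n<2k$ and the case $\ell=2$. For $n<2k$ the problem is delicate even without non-triviality, and Tokushige \cite{T} expected infinitely many optimal structures there.

Our first main result, Theorem~\ref{thm:main}, covers all $k>\ell\ge2$ and $n>k+\ell$. In Section~\ref{sec:con} we attach to each \emph{admissible} set $T\subset\{2,3,\dots\}$ a class of pairs with an explicit product $P(T)$. For $k\ge4$ the maximum is $\max_TP(T)$, and the extremal pairs are exactly those attached to a maximizing $T$. For $(k,\ell)=(3,2)$ the maximum is $\max\{8n-16,9n-24\}$.

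Our second main result, Theorem~\ref{thm:closed}, shows that if $(n-k)(n-\ell)\ge n\ell$, then only $T=[2,\ell+1]$ (the Hilton--Milner type) and $T=\{t\}$ (a pair with $t$ centers) can maximize. This covers all $n\ge k+\ell+\ell^2/k$, and all $n>k+\ell$ when $k\ge\ell^2-1$. It also decides Conjecture~\ref{conj} for $\ell=2$ (Corollary~\ref{cor:two}).

Outside the ranges of Theorems~\ref{thm:WZ} and~\ref{thm:closed}, we have no rule for choosing $T$ other than comparing the numbers $P(T)$. Our third result, Theorem~\ref{thm:all}, shows that no fixed shorter list exists: every finite non-empty $T\subset\{2,3,\dots\}$ is the unique maximizer for infinitely many triples $(n,k,\ell)$.

The proofs do not use Theorem~\ref{thm:WZ}. After taking complements, we must minimize the shadow of a family with a prescribed number of vertices. That problem goes back to M\"ors \cite{M}, and we claim no novelty for the inequality in Lemma~\ref{lem:shadow}. We prove it by a short induction because we need its equality case. Comparing neighboring cascades and using regular bipartite graphs are established methods in this subject; see \cite{MT,FT,FK}.

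\section{A multi-center construction}\label{sec:con}

\subsection{Shadows and patches}

Let $a>\ell\ge1$. For an $a$-uniform family $\cA$, let $V(\cA)$ be the union of its members, whose elements we call vertices. Let $\partial_j\cA$ be the family of $j$-sets contained in a member of $\cA$. We put $\binom xy=0$ if $y<0$ or $y>x$. Every $m\ge1$ has a unique \emph{cascade}
\begin{equation}\label{eq:casc}
m=\sum_{i=1}^r\binom{s_i}{a-i+1},\qquad s_1>\dots>s_r\ge a-r+1\ge1 .
\end{equation}
The first $m$ $a$-sets in colex order form the family
\begin{equation}\label{eq:colex}
\cC_a(m)=\bigcup_{i=1}^r\Big\{\{s_1+1,\dots,s_{i-1}+1\}\cup C:\ C\in\tbinom{[s_i]}{a-i+1}\Big\}.
\end{equation}
It has $v(m)=\min\{v:m\le\binom va\}$ vertices, its shadows are initial colex segments, and
\[
K(m)=K_{a,\ell}(m):=|\partial_\ell\cC_a(m)|=\sum_{i=1}^r\binom{s_i}{\ell-i+1}.
\]
The only external theorem we need is the following.

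\begin{theorem}[Kruskal \cite{Kr}, Katona \cite{Ka}; M\"ors {\cite[Theorem 7]{M}}, see also \cite{FG}]\label{thm:KK}
If $\cA$ is $a$-uniform and $|\cA|=m$, then $|\partial_\ell\cA|\ge K(m)$. If equality holds and the cascade of $m$ has at most $\ell$ terms, then $\cA$ is isomorphic to $\cC_a(m)$.
\end{theorem}

We record two standard consequences of \eqref{eq:colex}. First,
\begin{equation}\label{eq:step}
K(m+1)-K(m)=\binom{a-r}{\ell-r}.
\end{equation}
Second, let $r\le\ell$ and $a-r\le s\le s_r$, where $m=0$ is allowed with $r=0$ and $s_0=\infty$. For $0\le x\le\binom s{a-r}$, double counting inside $[s]$ gives
\begin{equation}\label{eq:lym}
K(m+x)-K(m)=K_{a-r,\ell-r}(x)\ge x\binom s{\ell-r}\Big/\binom s{a-r},
\end{equation}
with equality at both ends. We call $[m,m+\binom s{a-r}]$ a \emph{standard interval}. On it, $K$ lies on or above its chord.

Call $m$ \emph{solid} (for $(a,\ell)$) if $r\le\ell$ and $s_r\ge a-r+3$. Then in every term of the cascade the upper index exceeds the lower one by at least $2$.

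Now let $\ell\ge2$. For $t\ge0$ put
\[
c(t)=\lceil t/a\rceil\binom a\ell-\binom{a\lceil t/a\rceil-t}{\ell}.
\]
Then $c(1)=\binom{a-1}{\ell-1}$ and
\begin{equation}\label{eq:cstep}
c(t+1)-c(t)=\binom{a-1-(t\bmod a)}{\ell-1}\le c(1).
\end{equation}

\begin{lemma}\label{lem:patch}
Let $\cC$ be a non-empty $a$-uniform family, and let $W$ be a $t$-set disjoint from $V(\cC)$. Put $e=\lceil t/a\rceil$ and $\zeta=ae-t$. Let $E_1,\dots,E_e$ be $a$-subsets of $V(\cC)\cup W$ that cover $W$, and put $Z_i=E_i\cap(V(\cC)\cup E_1\cup\dots\cup E_{i-1})$.
\begin{enumerate}
\item[(i)] Adding $E_1,\dots,E_e$ to $\cC$ enlarges the $\ell$-shadow by at least $c(t)$. Equality holds if and only if $\zeta<\ell$, or some $Z_i$ has size $\zeta$ and $\binom{Z_i}\ell\subset\partial_\ell(\cC\cup\{E_1,\dots,E_{i-1}\})$.
\item[(ii)] At least $\min\{t,2\}$ vertices of $W$ lie in exactly one $E_i$.
\end{enumerate}
\end{lemma}

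\begin{proof}
We have $\sum|Z_i|=\zeta<a$. The set $E_i$ adds at least $\binom a\ell-\binom{|Z_i|}\ell$ sets to the shadow, with equality exactly when all $\ell$-subsets of $Z_i$ are already present. Also $\sum\binom{|Z_i|}\ell\le\binom\zeta\ell$, and this is strict exactly when $\zeta\ge\ell$ and at least two $Z_i$ are non-empty. This proves (i). Part (ii) is clear for $e\le1$. For $e\ge2$ we have $t\ge a+1$, and at most $\zeta\le a-1$ vertices are covered more than once.
\end{proof}

When equality holds in (i), we call $\{E_1,\dots,E_e\}$ a \emph{patch}. Patches exist: take disjoint $E_1,\dots,E_{e-1}\subset W$, and let $E_e$ consist of the rest of $W$ and $\zeta$ vertices of one member of $\cC$.

\subsection{The pairs}

Let $k,\ell\ge2$ and $n>k+\ell$. Throughout the paper we use
\[
a=n-k,\qquad d=n-k-\ell\ge1,\qquad A_i=\binom{n-1-i}{k-2},\qquad B_i=\binom{n-1-i}{\ell-2}.
\]
Thus $M_k=1+A_1+\dots+A_\ell$ and $M_\ell=1+B_1+\dots+B_k$. Let $\cF^c=\{[n]\setminus F:F\in\cF\}$. Then $\cF$ is non-trivial if and only if $V(\cF^c)=[n]$, and $\cF,\cG$ are cross-intersecting if and only if $\cG\cap\partial_\ell\cF^c=\emptyset$. For $1\le m\le\binom na$ put
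\[
t(m)=n-v(m),\qquad f(m)=m+\lceil t(m)/a\rceil,\qquad g(m)=\binom n\ell-K(m)-c(t(m)).
\]
Finally let $m_0=M_k-1=\sum_{i=1}^\ell\binom{n-1-i}{a-i+1}$.

\begin{theorem}\label{thm:con}
The function $g$ is non-increasing, $f(m_0)=M_k$, $g(m_0)=M_\ell$ and $g(m_0+1)=M_\ell-1$. Let $m\le m_0$. Let $\cF^c$ consist of a copy of $\cC_a(m)$ and a patch covering the rest of $[n]$, and let $\cG=\binom{[n]}\ell\setminus\partial_\ell\cF^c$. Then $\cF$ and $\cG$ are non-trivial and cross-intersecting, with sizes $f(m)$ and $g(m)$.
\end{theorem}

\begin{proof}
When $t(m)$ drops by one, $K$ rises by $c(1)$, so \eqref{eq:cstep} gives the monotonicity. The three values follow from $K(m_0)=\binom{n-1}\ell-1$, from \eqref{eq:step}, and from $t(m_0)=t(m_0+1)=1$. Only the non-triviality of $\cG$ remains. Each $x\in[n]$ is avoided by a member of $\cF$, and all members of $\cG$ meet that set. Hence
\begin{equation}\label{eq:deg}
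\text{every element lies in at most $M_\ell-1$ members of $\cG$.}
\end{equation}
Since $|\cG|\ge g(m_0)=M_\ell$, the family $\cG$ is non-trivial.
\end{proof}

Call a set of integers $T=\{t_1<\dots<t_r\}$ \emph{admissible} if
\[
1\le r\le\ell,\qquad t_1\ge2,\qquad t_r\le k+r-3 .
\]
Putting $s_i=n-t_i$ in \eqref{eq:casc} gives a bijection $T\mapsto m_T$ from the admissible sets to the solid integers $m\le m_0$. Taking complements and reversing the order of $[n]$ turns $\cC_a(m_T)$ into
\[
\cL_T=\bigcup_{i=1}^r\Big\{F\in\tbinom{[n]}k:\ [t_i]\setminus F=\{t_1,\dots,t_{i-1}\}\Big\}.
\]
The intersection of all members of $\cL_T$ is $[t]$, where $t=t_1$ if $r=1$, and $t=t_1-1$ if $r\ge2$. A \emph{$T$-pair} is a pair $(\cF,\cG)$ in which $\cF$ consists of $\cL_T$ and the complements of the sets of a patch covering $[t]$, and $\cG$ consists of all $\ell$-sets meeting every member of $\cF$. Its product is
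\begin{equation}\label{eq:P}
P(T)=\left(\sum_{i=1}^r\binom{n-t_i}{n-k-i+1}+\Big\lceil\frac t{n-k}\Big\rceil\right)
\left(\binom n\ell-\sum_{i=1}^r\binom{n-t_i}{\ell-i+1}-c(t)\right).
\end{equation}

For $T=[2,\ell+1]$, the only $\ell$-subset of $[2,n]$ outside $\partial_\ell\cL_T^c$ is $Y=[2,\ell+1]$. By Lemma~\ref{lem:patch}(i), the $T$-pairs are then the Hilton--Milner-type pairs. For $T=\{t\}$ we speak of \emph{$t$-center pairs}. When $t\le n-k$ these are
\[
\cF=\{F:[t]\subset F\}\cup\{X\},\qquad \cG=\{G:G\cap[t]\ne\emptyset,\ G\cap X\ne\emptyset\},\qquad X\in\tbinom{[t+1,n]}k ,
\]
and $t=2$ gives the second pair in Theorem~\ref{thm:WZ}.

\section{The maximum product for all $n>k+\ell$}

\begin{theorem}\label{thm:main}
Let $k>\ell\ge2$ and $n>k+\ell$, and let $\cF\subset\binom{[n]}k$ and $\cG\subset\binom{[n]}\ell$ be non-trivial cross-intersecting families. If $k\ge4$, then
\[
|\cF||\cG|\le\max\{P(T):T\text{ admissible}\}.
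\]
Equality holds if and only if $(\cF,\cG)$ is isomorphic to a $T$-pair for some $T$ attaining the maximum. If $(k,\ell)=(3,2)$, the sharp bound is $\max\{8n-16,9n-24\}$.
\end{theorem}

For example, if $(n,k,\ell)=(9,5,3)$, the maximum is $P(\{2,3\})=1736$. The two pairs of Theorem~\ref{thm:WZ} give only $1716$ and $1620$.

\subsection{Some auxiliary lemmas on shadows}

In this subsection $a>\ell\ge2$ are arbitrary, except that Lemma~\ref{lem:solid}(i) and (ii) also hold for $\ell=1$. Two vertices are \emph{adjacent} if they lie in a common member.

\begin{lemma}\label{lem:solid}
Let $m$ be solid, and let $z$ be a vertex of $\cC_a(m)$.
\begin{enumerate}
\item[(i)] $K(m-1)=K(m)$ and $m>v(m)$.
\item[(ii)] The set $[a+1]\cup\{z\}$ lies in a set of at least $a+2$ vertices whose $a$-subsets all belong to $\cC_a(m)$.
\item[(iii)] If $z$ does not have maximum degree, then the number of members avoiding $z$ is solid for $(a,\ell)$, and the degree of $z$ is solid for $(a-1,\ell-1)$.
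\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\binom sb-1=\binom{s-1}b+\dots+\binom{s-b}1$ for $s>b$, the cascade of $m-1$ has $a$ terms, and \eqref{eq:step} applies. Also $m\ge\binom{s_1}2>s_1+1\ge v(m)$.

(ii) Take $[s_1]$ if $z\le s_1$, and $[s_2]\cup\{z\}$ if $z=s_1+1$.

(iii) The degrees in $\cC_a(m)$ are non-increasing in the label, and the vertices of $[s_r]$ are interchangeable. So $z>s_r$. Let $h$ be the least index with $s_h<z$. If $z=s_h+1=s_{h-1}$, then exchanging $z$ and $z+1$ is an automorphism, and we replace $z$ by $z+1$. We may thus assume that this does not occur. By \eqref{eq:colex}, the two numbers are
\begin{align*}
&\sum_{i<h}\tbinom{s_i-1}{a-i+1}+\sum_{i\ge h}\tbinom{s_i}{a-i+1}\quad\text{and}\quad\sum_{i<h}\tbinom{s_i-1}{a-i}&&\text{if }z>s_h+1,\\
&\sum_{i<h}\tbinom{s_i-1}{a-i+1}+\tbinom{s_h}{a-h+1}\quad\text{and}\quad\sum_{i<h}\tbinom{s_i-1}{a-i}+\sum_{i>h}\tbinom{s_i}{a-i+1}&&\text{if }z=s_h+1 .
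\end{align*}
In each line these are cascades, with at most $r$ and at most $r-1$ terms respectively. In each last term the two indices differ by at least $2$.
\end{proof}

To a pair $(m,t)$ with $m\ge1$ and $t\ge0$ we assign the \emph{order} $v(m)+t$, the \emph{size} $m+\lceil t/a\rceil$, and the number $\Lambda(m,t)=K(m)+c(t)$. The pair is \emph{reduced} unless $a\mid t$ and $m=\binom va+1$ for some $v\ge a$.

Fix the order $n$ and let $m$ run from $1$ to $\binom na$. The size runs from $\lceil n/a\rceil$ to $\binom na$. It stays the same on a step to a non-reduced pair and rises by one on every other step. So each non-empty $a$-uniform family $\cA$ has a unique \emph{type}: the reduced pair of order $|V(\cA)|$ and size $|\cA|$.

\begin{lemma}\label{lem:merge}
Let $(m',t')$ be reduced and let $1\le j\le a$. There is a reduced pair $(m,t)$, of order larger by $j$ and size larger by $1$, with $\Lambda(m,t)\le\Lambda(m',t')+c(j)$. If equality holds and $m$ is solid, then $(m,t)=(m',t'+j)$.
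\end{lemma}

\begin{proof}
Put $\zeta=a\lceil t'/a\rceil-t'$. If $j>\zeta$, take $(m',t'+j)$. It is reduced, because $a\mid t'+j$ forces $\zeta=0$. The required inequality is $\binom{\zeta+a-j}\ell\ge\binom\zeta\ell+\binom{a-j}\ell$, which holds.

Let $j\le\zeta$. If $m'=\binom va$ for some $v$, take $(m'+1,t'+j-1)$. It is reduced since $a\nmid t'+j-1$, and $m'+1$ is not solid. Here $K(m'+1)=K(m')+c(1)$, and
\[
c(t'+j-1)-c(t')=\sum_{i=1}^{j-1}\tbinom{\zeta-i}{\ell-1}\le\sum_{i=1}^{j-1}\tbinom{a-1-i}{\ell-1}=c(j)-c(1).
\]
Otherwise take the reduced pair $(m'+1,t'+j)$. By \eqref{eq:step},
\[
c(t')+c(j)-c(t'+j)=\sum_{i=1}^j\Big(\tbinom{a-i}{\ell-1}-\tbinom{\zeta-i}{\ell-1}\Big)\ge\tbinom{a-2}{\ell-2}\ge K(m'+1)-K(m').
\]
If $m'+1$ is solid, the last inequality is strict by Lemma~\ref{lem:solid}(i).
\end{proof}

\begin{lemma}\label{lem:shadow}
If $\cA$ has type $(m,t)$, then $|\partial_\ell\cA|\ge\Lambda(m,t)$. If equality holds and $m$ is solid, then $\cA$ is the union of a copy of $\cC_a(m)$ and a patch.
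\end{lemma}

\begin{proof}
Call $\cA$ \emph{tight} if equality holds and $m$ is solid. For the second assertion it suffices to find a copy of $\cC_a(m)$ in a tight family, since the other members then form a patch. We use induction on $|\cA|$ and, for fixed $|\cA|$, on the minimum degree $\delta$. Theorem~\ref{thm:KK} settles $t=0$, which includes $|\cA|=1$. So let $t\ge1$ and $n=|V(\cA)|>a$.

Choose a vertex $x$ of degree $\delta$, and let $\cA'$ consist of the members avoiding $x$. Since $\delta\le a|\cA|/n$, the family $\cA'$ is non-empty. Let $(m',t')$ be its type, and put $R=V(\cA)\setminus V(\cA')$. By the minimality of $\delta$, every vertex of $R$ lies in exactly the same members as $x$.

\medskip\noindent\textbf{Case 1: $\delta=1$.}
By induction and Lemma~\ref{lem:merge},
\[
|\partial_\ell\cA|\ge|\partial_\ell\cA'|+c(|R|)\ge\Lambda(m',t')+c(|R|)\ge\Lambda(m,t).
\]
If $\cA$ is tight, then $m'=m$ and $\cA'$ is tight. So $\cA'$ contains the required copy.

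\medskip\noindent\textbf{Case 2: $\delta\ge2$ and $|R|\ge2$.}
Take $y\in R\setminus\{x\}$ and a vertex $z$ lying in some, but not all, members through $x$. Replace $y$ by $z$ in each member that contains $y$ and avoids $z$. The new sets contain $x$ and avoid $y$, so they were not in $\cA$. This operation is therefore an ordinary shift, and it does not enlarge the shadow. The resulting family $\cA^*$ has the same size and vertex set, and a smaller minimum degree. Induction gives the inequality.

If $\cA$ were tight, then $\cA^*$ would be a copy of $\cC_a(m)$ with a patch. Every member of $\cA^*$ through $x$ or $y$ contains $z$. By Lemma~\ref{lem:solid}(ii), neither $x$ nor $y$ is a vertex of the copy. Thus $t\ge2$, and Lemma~\ref{lem:patch}(ii) gives two vertices of degree one in $\cA^*$. This is impossible, since only the degree of $y$ has decreased.

\medskip
In the remaining cases $\delta\ge2$ and $R=\{x\}$. Put $v=v(m')$, $K'=K_{a-1,\ell-1}$ and $\cA(x)=\{H\setminus\{x\}:x\in H\in\cA\}$. Then $n=v+t'+1$ and
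\begin{equation}\label{eq:link}
|\partial_\ell\cA|\ge|\partial_\ell\cA'|+|\partial_{\ell-1}\cA(x)|\ge K(m')+K'(\delta)+c(t').
\end{equation}

\noindent\textbf{Case 3: $m'+\delta-1\le\binom va$.}
Here $v>a$. Write $m'=\binom{v-1}a+b$ with $b\ge1$. Let $\cB$ be the union of copies of $\cC_{a-1}(b)$ and $\cC_{a-1}(\delta)$ whose vertex sets meet exactly in a common member. Then $|\cB|=b+\delta-1$, so
\[
K'(b)+K'(\delta)-c(1)=|\partial_{\ell-1}\cB|\ge K'(b+\delta-1).
\]
By the identity in \eqref{eq:lym}, the right side of \eqref{eq:link} is at least $\Lambda(m'+\delta-1,t')+c(1)$. The pair $(m'+\delta-1,t')$ is reduced, and Lemma~\ref{lem:merge} with $j=1$ gives the inequality.

Suppose that $\cA$ is tight. Then $(m,t)=(m'+\delta-1,t'+1)$, and comparing sizes shows that $a\mid t'$. As $(m',t')$ is reduced, $b\ge2$. The number $b+\delta-1=m-\binom{v-1}a$ is solid for $(a-1,\ell-1)$, so $\cB\cong\cC_{a-1}(b+\delta-1)$ by Theorem~\ref{thm:KK}. By Lemma~\ref{lem:solid}(ii), at least $a$ vertices of $\cB$ are adjacent to all others. But $b,\delta\ge2$, so only the $a-1$ vertices of the common member can have this property. This is a contradiction.

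\medskip\noindent\textbf{Case 4: $m'+\delta\ge\binom va+2$.}
From $\delta n\le a(|\cA'|+\delta)$ we get
\[
\delta\le\frac{a(m'+\lceil t'/a\rceil)}{(v+1-a)+t'}\le\max\Big\{\frac{am'}{v+1-a},\,a\Big\}\le|\partial_{a-1}\cC_a(m')|.
\]
Hence $\cC_{a-1}(\delta)\subset\partial_{a-1}\cC_a(m')$. The family
\[
\cB=\cC_a(m')\cup\{C\cup\{v+1\}:C\in\cC_{a-1}(\delta)\}
\]
therefore has $v+1$ vertices, $m'+\delta$ members, and an $\ell$-shadow of size $K(m')+K'(\delta)$. It follows that $v(m'+\delta)=v+1$, that $(m,t)=(m'+\delta,t')$, and that $K(m')+K'(\delta)\ge K(m)$. With \eqref{eq:link}, this proves the inequality.

Suppose that $\cA$ is tight. Then $\cB\cong\cC_a(m)$. Since $m>v(m)$, the degree of $v+1$ in $\cB$ satisfies
\[
\delta\le\frac{a(m+\lceil t/a\rceil)}{v(m)+t}<\frac{am}{v(m)},
\]
so it is below the average. By Lemma~\ref{lem:solid}(iii), both $m'$ and $\delta$ are solid. Equality in \eqref{eq:link} now shows that $\cA'$ is tight, that $\cA(x)\cong\cC_{a-1}(\delta)$, and that $\partial_\ell\cA(x)\subset\partial_\ell\cA'$.

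By induction and Lemma~\ref{lem:patch}(ii), some vertex $w$ has degree one in $\cA'$. It has exactly $a-1$ neighbors there. As $\delta\ge2$, it is also a vertex of $\cA(x)$, where it has at least $a$ neighbors by Lemma~\ref{lem:solid}(ii). Since $2\le\ell\le a-1$, this contradicts $\partial_\ell\cA(x)\subset\partial_\ell\cA'$.
\end{proof}

\subsection{Some auxiliary lemmas on products}

We return to $a=n-k$. If $\cF$ is non-trivial and cross-intersects $\cG$, and $\cF^c$ has type $(m,t)$, then Lemma~\ref{lem:shadow} gives
\begin{equation}\label{eq:trade}
|\cF|=f(m),\qquad|\cG|\le g(m).
\end{equation}
This and the next lemma hold for all $k,\ell\ge2$ with $n>k+\ell$, so we may also use them with $k$ and $\ell$ exchanged. A statement close to the next lemma appears in \cite[Section~4]{Z}.

\begin{lemma}\label{lem:chord}
For $A_1<m\le m_0$, the point $(f(m),g(m))$ lies on or below the segment from $(A_1+2,\ M_\ell-1+B_2+\dots+B_k)$ to $(M_k,M_\ell)$.
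\end{lemma}

\begin{proof}
In this range $t(m)=1$, and the two given points correspond to $m=A_1+1$ and $m=m_0$. Divide the range at $\binom{n-2}a+\binom s{a-1}$ for $a-1\le s\le n-3$, and then at $A_1+\dots+A_r$ for $3\le r\le\ell$. The pieces are standard intervals. In order, the slopes of their chords are
\[
\tbinom{a-2}d\big/\tbinom{s-\ell+2}d\quad(a-1\le s\le n-4),\qquad\text{then}\qquad\tbinom{a-r}d\big/\tbinom{n-\ell-2}d\quad(2\le r<\ell).
\]
This sequence is non-increasing. Hence $K$ lies on or above its chord on the whole range.
\end{proof}

For the rest of this subsection let $k>\ell\ge2$ and $k\ge4$.

\begin{lemma}\label{lem:small}
If $\cF,\cG$ are non-trivial and cross-intersecting and $|\cG|<M_\ell$, then $|\cF||\cG|<M_kM_\ell$.
\end{lemma}

\begin{proof}
Put $\sigma=(A_2+\dots+A_\ell)/A_1$. We first show that
\begin{equation}\label{eq:sigma}
(1+\sigma)(B_1+2)\le M_\ell\qquad\text{unless }(k,\ell)=(4,2).
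\end{equation}
For $\ell=2$ this follows from $\sigma<1$, $B_1=1$ and $M_\ell=k+1$. Let $\ell\ge3$. We have $B_i/B_1\ge A_i/A_1$ for all $i$, and $B_2-B_1A_2/A_1=B_1\frac{k-\ell}{n-2}\ge1$. So $B_2+\dots+B_\ell\ge\sigma B_1+1$. Also $\sigma\le\binom{n-2}{k-1}/A_1=\frac a{k-1}$, which gives $B_{\ell+1}\ge n-\ell-2\ge a-1\ge2\sigma$. Adding these two bounds proves \eqref{eq:sigma}.

Apply \eqref{eq:trade} with the two families exchanged. The type $(m,t)$ of $\cG^c$ has $1\le t\le\ell<n-\ell$, so $|\cG|=m+1$.

Suppose that $m\le B_1$. By monotonicity, $|\cF|$ is at most the bound for $m=1$. That bound is the number of $k$-sets meeting two given disjoint $\ell$-sets. The sequence $(A_i)$ is log-concave, so
\[
|\cF|\le\sum_{i,j=1}^\ell A_{i+j-1}\le\sum_{i,j=1}^\ell\frac{A_iA_j}{A_1}=(1+\sigma)(M_k-1).
\]
We are done, because $(1+\sigma)(B_1+1)\le M_\ell$, also for $(k,\ell)=(4,2)$.

Suppose that $m>B_1$. By Lemma~\ref{lem:chord}, the point $(|\cG|/M_\ell,|\cF|/M_k)$ lies strictly below the segment from $\big(\frac{B_1+2}{M_\ell},1+\frac\sigma{1+\sigma}\big)$ to $(1,1)$. By \eqref{eq:sigma} its coordinates have sum less than $2$, so their product is less than $1$. For $(k,\ell)=(4,2)$ the same segment gives $|\cF|<\frac32M_k$ if $|\cG|=3$, and $|\cF|<\frac54M_k$ if $|\cG|=4$. This suffices, as $M_\ell=5$.
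\end{proof}

Call $m\le m_0$ \emph{optimal} if $(m,t(m))$ is reduced and $f(m)g(m)$ is the maximum of $fg$ on $[m_0]$. We test optimality against one point on each side.

\begin{lemma}\label{lem:three}
Let $\alpha,\beta,\alpha',\beta'>0$, $f>\alpha$ and $g>\beta'$. If neither $(f-\alpha)(g+\beta)$ nor $(f+\alpha')(g-\beta')$ exceeds $fg$, then
\[
\Omega:=\frac{\alpha'\beta}{\alpha\beta'}\le\min\Big\{\frac{f+\alpha'}{f-\alpha},\ \frac{g+\beta}{g-\beta'}\Big\}.
\]
\end{lemma}

\begin{proof}
The hypotheses read $\beta(f-\alpha)\le\alpha g$ and $\alpha'g\le\beta'(f+\alpha')$. They also read $\beta f\le\alpha(g+\beta)$ and $\alpha'(g-\beta')\le\beta'f$. Multiply the two inequalities in each form.
\end{proof}

Let $m\le m_0$ have cascade \eqref{eq:casc}, and write $s=s_r$ and $u=s-(a-r+1)$. Suppose that $2\le r\le\ell$. Call $m$ \emph{consecutive} if $s_i=n-1-i$ for all $i$; then $u=k-2$. If $m$ is not consecutive, then $u\le k-3$, and we use the following neighbors.

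The right neighbor is $m^+=m+\binom s{a-r}$. If $h$ is the least index with $s_h<n-1-h$, then $m^+\le A_1+\dots+A_h\le m_0$. Moreover $t(m^+)=t(m)$, so $\alpha'=\binom s{a-r}$ and $\beta'=\binom s{\ell-r}$.

For $r\ge3$, the left neighbor $m^-$ is obtained by deleting the last term. Then $\alpha=\binom s{a-r+1}$, $\beta=\binom s{\ell-r+1}$ and
\begin{equation}\label{eq:O3}
\Omega=\Big(1+\frac d{\ell-r+1}\Big)\Big(1+\frac d{u+1}\Big).
\end{equation}
For $r=2$ and $u\ge1$, take $m^-=\binom{s_1}a+1$. Then $\alpha=\binom s{a-1}-1$, $\beta=\binom s{\ell-1}-\binom{a-1}{\ell-1}$ and
\begin{equation}\label{eq:O2}
\Omega=\Big(1+\frac d{\ell-1}\Big)\Big(1+\frac1\alpha\Big)\omega,\qquad\omega=\frac{d+u+1}{u+1}\Big(1-\prod_{i=1}^{\ell-1}\frac{d+i}{d+u+i}\Big).
\end{equation}
In both cases $t(m^-)=t(m)$.

\begin{lemma}\label{lem:opt}
Every optimal $m$ is solid.
\end{lemma}

\begin{proof}
If $r>\ell$, then $m<m_0$, and $m+1$ is better by \eqref{eq:step}. So $r\le\ell$. Suppose that $u\le1$, and put $t=t(m)$.

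Let $r=1$. In the pair of Theorem~\ref{thm:con}, every member of $\cG$ meets the set of $t$ patched vertices. By \eqref{eq:deg}, $g(m)<tM_\ell$. Either $m=1$, $t=k$ and $f(m)\le k-1$, or $m=a+1$, $t=k-1$ and $f(m)\le n-2$. In both cases
\[
tf(m)\le(k-1)(n-2)<(n-3)^2=\tbinom{n-2}2+\tbinom{n-3}2\le A_1+A_2<M_k .
\]
So $m_0$ is better than $m$.

Let $r\ge2$. As $k\ge4$, the number $m$ is not consecutive. In each case below, Lemma~\ref{lem:three} applies with $\Omega\ge\frac32$ and $\beta+\beta'\le\binom a{\ell-2}+\binom{a-1}{\ell-2}=B_{k-1}+B_k$.
\begin{itemize}
\item If $r\ge3$, use \eqref{eq:O3} and $\beta+\beta'=\binom{s+1}{\ell-r+1}\le\binom a{\ell-2}$.
\item If $r=2$ and $u=1$, then $\beta=\binom{a-1}{\ell-2}$, $\beta'=\binom a{\ell-2}$ and $\Omega=\frac{d+2}2$.
\item If $r=2$ and $u=0$, then $a\nmid t$, since $(m,t)$ is reduced. Hence $f(m-1)=f(m)-1$, and $g(m-1)\ge g(m)+\binom{a-2}{\ell-2}$ by \eqref{eq:cstep}. Take $\alpha=1$ and $\beta=\binom{a-2}{\ell-2}$. With $\alpha'=a-1$ and $\beta'=\binom{a-1}{\ell-2}$ we get $\Omega=d+1$.
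\end{itemize}
But $g(m^+)\ge M_\ell>2(B_{k-1}+B_k)$. So Lemma~\ref{lem:three} gives $\Omega\le1+(\beta+\beta')/g(m^+)<\frac32$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $k\ge4$. By Theorem~\ref{thm:con}, every $T$-pair is non-trivial and cross-intersecting. Take a non-trivial cross-intersecting pair of maximum product, and let $\cF^c$ have type $(m,t)$. Lemma~\ref{lem:small} gives $|\cG|\ge M_\ell$, so $m\le m_0$ by \eqref{eq:trade}. All values of $fg$ on $[m_0]$ are attained, so $m$ is optimal and $|\cG|=g(m)$. By Lemma~\ref{lem:opt}, $m=m_T$ for an admissible $T$. Since $|\cG|=g(m)$, equality holds in Lemma~\ref{lem:shadow} and $\cG=\binom{[n]}\ell\setminus\partial_\ell\cF^c$. Thus $(\cF,\cG)$ is isomorphic to a $T$-pair.

Let $(k,\ell)=(3,2)$, so $n\ge6$ and $m_0=2n-5$. For $m\le m_0$ we have $f(m)=m+1$. The value of $g(m)$ is $9,7,6,5,4$ for $m=1$, $m=2$, $3\le m\le n-2$, $m=n-1$ and $m\ge n$ respectively. The largest of these products is $8n-16$. If $m>m_0$, then $|\cG|\in\{2,3\}$, and \eqref{eq:trade} with the families exchanged gives $|\cF|\le4n-12$ and $|\cF|\le3n-8$ respectively. The product $9n-24$ is attained by $\cG=\binom{[3]}2$ and $\cF=\{F:|F\cap[3]|\ge2\}$.
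\end{proof}

\begin{remark}\label{rem:boundary}
For $n=k+\ell$ and $k>\ell\ge2$ the maximum is $\lfloor N^2/4\rfloor$, where $N=\binom nk$. Indeed, cross-intersection then means $\cG\cap\cF^c=\emptyset$. If $\cF$ is non-trivial of size $\lfloor N/2\rfloor$, then the $\lceil N/2\rceil>\binom{n-1}{\ell-1}$ sets outside $\cF^c$ form a non-trivial family.
\end{remark}

\section{The extremal pairs when $(n-k)(n-\ell)\ge n\ell$}

\begin{theorem}\label{thm:closed}
Let $k>\ell\ge2$, $k\ge4$ and $n>k+\ell$, and suppose that $(n-k)(n-\ell)\ge n\ell$. Then the maximum of $|\cF||\cG|$ over non-trivial cross-intersecting pairs is
\[
\max\left\{M_kM_\ell,\ \max_{2\le t\le k-2}\left(\binom{n-t}{k-t}+\Big\lceil\frac t{n-k}\Big\rceil\right)\left(\binom n\ell-\binom{n-t}\ell-c(t)\right)\right\}.
\]
Every extremal pair is isomorphic to a Hilton--Milner-type pair or to a $t$-center pair.
\end{theorem}

The hypothesis is equivalent to $d(k+d)\ge\ell^2$, and also to $d/\ell\ge a/n$. Since $n>2\ell$, it implies
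\begin{equation}\label{eq:H}
\Big(1+\frac d{\ell-1}\Big)\Big(1+\frac dk\Big)>\frac{n+1}k\qquad\text{and}\qquad\frac d{\ell-1}>\frac a{n-2}=\frac{A_2}{A_1}.
\end{equation}

\subsection{An auxiliary lemma}

The closest competitor is $T=\{2,3\}$, and we treat it separately.

\begin{lemma}\label{lem:23}
Under the hypotheses of Theorem~\ref{thm:closed}, if $\ell\ge3$, then $P(\{2,3\})<\max\{P(\{2\}),M_kM_\ell\}$.
\end{lemma}

\begin{proof}
Put $S=M_\ell-1$ and $D=n-\ell=k+d$. The sizes for $\{2,3\}$ are $f=A_1+A_2+1$ and $g=S+B_2$. Those for $\{2\}$ are $(f-\alpha,g+\beta)$, and $(M_k,M_\ell)=(f+\alpha',g-\beta')$, where
\[
\alpha=A_2,\qquad\beta=\tbinom{n-3}{\ell-1}-\tbinom{a-2}{\ell-1},\qquad\alpha'=A_3+\dots+A_\ell,\qquad\beta'=B_2-1.
\]
If $k\le a$, the hypothesis forces $d\ge2$. In that case we show that $\alpha'(S+1)>\beta'f$, which says that $M_kM_\ell>fg$.

\medskip\noindent\textbf{Case 1: $k\le a$ and $\ell=3$.}
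Since $A_3\ge n-4=\beta'$, it suffices to show that $A_3S>(n-4)(A_1+A_2)$. This reads $ka(a-1)(n+a-3)>2(n-3)(n-4)(n+a-2)$, and it follows from $ka(a-1)\ge2(a+k-3)^2$. For $a\ge5$ the last inequality holds at $k=4$ and at $k=a$. By convexity it holds in between.

\medskip\noindent\textbf{Case 2: $k\le a$ and $\ell\ge4$.}
By log-concavity and $2a\ge n$,
\[
\frac{\alpha'}{A_1+A_2}\ge\frac{A_4}{A_2}=\frac{(a-1)(a-2)}{(n-3)(n-4)}\ge\frac{a(a-1)}{(n-1)(n-2)}.
\]
We have $S\ge kB_k=\frac{k(\ell-1)}{d+1}\binom{a-1}{\ell-1}$ and $\binom{n-1}{\ell-1}=S+\binom{a-1}{\ell-1}$. Hence
\[
\frac{B_2}S\le\frac{\varphi(k)}{(n-1)(n-2)},\qquad\text{where }\varphi(x)=(x+d)\Big(\ell-1+\frac{d+1}x\Big).
\]
The function $\varphi$ is convex, $\varphi(\ell)\le a(a-1)$, and $\varphi(a)=a(a-1)-(d+1)(d-1-d/a)\le a(a-1)$. So $\alpha'S\ge B_2(A_1+A_2)$. The right side exceeds $\beta'f$, because $B_2\le A_2$.

\medskip\noindent\textbf{Case 3: $k>a$ and $\ell=3$.}
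We have $P(\{2\})>fg$ whenever $\beta A_1\ge A_2g$, that is, whenever
\[
(k-1)(k-2)(k+2a-6)\ge2a(3k+2a-6).
\]
For fixed $a$, the ratio of the left side to the right side increases with $k$. The inequality holds for $(a,k)=(4,8)$ and $(5,7)$, and for $k=a+1$ when $a\ge6$. For $a=4$ the hypothesis gives $k\ge8$. Only $(a,k)=(5,6)$ remains, where $fg=197\cdot47<232\cdot40=M_kM_\ell$.

\medskip\noindent\textbf{Case 4: $k>a$ and $\ell\ge4$.}
Suppose that the lemma fails. Put $\pi=\prod_{i=1}^{\ell-2}\frac{d+i}{D-1+i}$. Then $\alpha'=(1-\pi)\binom{n-3}{k-1}$ and $\beta=(1-\frac{d\pi}{D-1})\binom{n-3}{\ell-1}$. Lemma~\ref{lem:three} gives
\[
\frac{(a-1)(D-1)}{(k-1)(\ell-1)}\Big(1-\frac{D+d-1}{D-1}\pi\Big)<\Omega\le\frac{M_k}{A_1+1}<\frac{n-1}{k-1}.
\]
This rearranges to $\Phi<\Psi$, where
\[
\Phi=d(D-1)-\ell(\ell-1),\qquad\Psi=(a-1)(D+d-1)\pi .
\]
For fixed $d$ and $\ell$, the number $\Phi$ increases with $D$, and $\Psi$ decreases. We have $D\ge\max\{\ell^2/d,\,2d+\ell+1\}$, so each factor of $\pi$ is at most $\frac12$.

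If $2d\le\ell$ and $\ell\ge7$, then $D\ge2\ell$, so $(a-1)(D+d-1)\le D(D+1)$. Hence
\[
\Psi\le(d+1)(d+2)2^{4-\ell}\le(\ell+2)(\ell+4)2^{2-\ell}\le\ell/2\le\ell-d\le\Phi .
\]
If $2d>\ell$, evaluating at $D=2d+\ell+1$ gives $\Phi>a(2d-\ell)$ and $\Psi\le a(3d+\ell)2^{2-\ell}$. Hence $\Psi\le\Phi$ if $\ell\ge7$ or $d\ge4$.

It remains to treat $4\le\ell\le6$ and $d\le3$. For $(\ell,d,D)=(4,2,9)$ we have $fg=715\cdot255<897\cdot211=M_kM_\ell$. Apart from this triple, the table lists $(D,\Psi,\Phi)$ at the least possible $D$.
\[
\begin{array}{c|ccc}
&d=1&d=2&d=3\\\hline
\ell=4&(16,\ 24/17,\ 3)&(10,\ 6,\ 6)&(11,\ 130/11,\ 18)\\
\ell=5&(25,\ 20/117,\ 4)&(13,\ 24/13,\ 4)&(12,\ 70/13,\ 13)\\
\ell=6&(36,\ 120/9139,\ 5)&(18,\ 1/3,\ 4)&(13,\ 30/13,\ 6)
\end{array}
\]
In every entry $\Psi\le\Phi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to exclude an optimal $m\ne m_0$ with $r\ge2$. Such an $m$ is solid, so $r\le\ell$ and $u\ge2$.

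Suppose that $m$ is consecutive, so $r<\ell$. Lemma~\ref{lem:23} excludes $r=2$. For $r\ge3$, apply Lemma~\ref{lem:three} with the neighbors $m-A_r$ and $m+A_{r+1}$. It gives
\[
1+\frac d{\ell-r+1}=\Omega<1+\frac{A_r+A_{r+1}}{A_{r-2}+A_{r-1}}\le1+\frac{A_2}{A_1},
\]
contrary to \eqref{eq:H}.

So $m$ is not consecutive, $u\le k-3$, and $m^-,m,m^+$ share the value $t=t(m)$. Put $b=\binom{n-t-1}{\ell-1}-c(1)$. Then $g(m^-)-g(m^+)\le b$, while $g(m^+)\ge\sum_{i=1}^t\binom{n-i}{\ell-1}-tc(1)>tb$. Also $f(m^+)/f(m^-)<\binom{n-t}a/\binom{n-t-1}a$. Therefore Lemma~\ref{lem:three} gives
\begin{equation}\label{eq:upper}
\Omega<\min\Big\{\frac{t+1}t,\frac{n-t}{k-t}\Big\}\le\frac{n+1}k ,
\end{equation}
the last fraction being the mediant of the other two. For $r\ge3$ this contradicts \eqref{eq:O3} and \eqref{eq:H}. So $r=2$. If $t=1$, then $m^-=A_1+1$ and $m^+\le A_1+A_2$. Hence
\begin{equation}\label{eq:upper2}
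\Omega<1+\frac a{n-2}\quad\text{if }t=1,\qquad\qquad\Omega<\frac32\quad\text{if }t\ge2 .
\end{equation}

\noindent\textbf{Case 1: $\ell=2$.}
In \eqref{eq:O2} we have $\omega=u/(u+1)$. If $d\ge2$, then $\Omega>2$. If $d=1$, then $\Omega=\frac{2(u+2)}{u+3}\ge\frac85$, while $a=3$ and $n=k+3\ge8$. Both contradict \eqref{eq:upper2}.

\medskip\noindent\textbf{Case 2: $\ell\ge3$.}
For fixed $d$ and $u$, the number $\omega$ increases with $\ell$. For $\ell=3$ it equals $1+\frac{du-d-2}{(u+1)(d+u+2)}$. So $\omega\ge1$ unless $(d,u)=(1,2)$. In that case $\omega\ge\frac{16}{15}$ for $\ell\ge4$, and $(1+\frac1\alpha)\omega=\frac{28}{27}$ for $\ell=3$. Thus always $\Omega\ge1+\frac d{\ell-1}$. By \eqref{eq:H} and \eqref{eq:upper2}, we get $t\ge2$ and $\ell\ge2d+2$. The hypothesis then gives $k\ge\ell^2/d-d\ge15$. Now write
\[
\omega=1+\frac{d-(d+1)\psi}{u+1},\qquad\text{where}\quad\psi=\prod_{i=1}^u\frac{d+1+i}{d+\ell-1+i}\le\prod_{i=1}^u\frac{i+2}{i+4}=\frac{12}{(u+3)(u+4)}.
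\]
The last expression is at most $\frac{k-u-1}{2k}$ at $u=2$ and at $u=k-3$, and by convexity in between. Hence $\omega\ge1+\frac{d(1-2\psi)}{u+1}\ge1+\frac dk$. By \eqref{eq:O2} and \eqref{eq:H}, this contradicts \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:two}
Let $\ell=2$ and $n\ge2k\ge6$. The bound of Conjecture~\ref{conj} holds if and only if either $k=3$ and $n\le8$, or $k\ge4$ and $n\ge\binom k2+2$. For $k\ge4$ and $n\le\binom k2+1$, the maximum is $2k\big(\binom{n-2}{k-2}+1\big)$.
\end{corollary}

\begin{proof}
For $k=3$ use Theorem~\ref{thm:main}. For $k\ge4$, Theorem~\ref{thm:closed} applies, and $P(\{t\})=tk(\binom{n-t}{k-t}+1)$. This is largest at $t=2$, since $\binom{n-t}{k-t}\le2^{2-t}A_1$ and $t\le A_1/2$. Finally,
\[
M_kM_\ell-P(\{2\})=\frac{2A_1}{n-2}\Big(n-\binom k2-1\Big)-(k-1),
\]
and $\frac{2A_1}{n-2}\ge n-3>k-1$.
\end{proof}

\begin{remark}
For no $\epsilon>0$ can the hypothesis of Theorem~\ref{thm:closed} be weakened to $(n-k)(n-\ell)\ge(1-\epsilon)n\ell$. Fix $q$ with $1-1/\sqrt2<q<1/3$. Put $p=1/(2-q)$, $k=\lfloor pn\rfloor$ and $\ell=\lfloor qn\rfloor$, and let $n\to\infty$. Divide all products by $\binom{n-1}{k-1}\binom{n-1}{\ell-1}$. Then $M_kM_\ell$ tends to $1$, and $P(\{t\})$ tends to $\phi_t=p^{t-1}(1-(1-q)^t)/q$. The convergence is uniform in $t$, since the normalized product is at most $p^{t-1}/q+o(1)$. The sequence $(\phi_t)$ is log-concave and $\phi_1=\phi_2=1$, so $\phi_t\le1$. However, $P(\{2,3\})$ tends to
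\[
p(2-p)(1+q-q^2)=1+\frac{(1-q)(4q-2q^2-1)}{(2-q)^2}>1 .
\]
Meanwhile $\frac{(n-k)(n-\ell)}{n\ell}\to\frac{(1-q)^2}{q(2-q)}$, which tends to $1$ as $q\downarrow1-1/\sqrt2$.
\end{remark}

\section{Every set $T$ is needed}

\begin{theorem}\label{thm:all}
Let $T$ be a finite non-empty set of integers, each at least $2$. There is $p\in(\frac12,1)$ such that, for all large $n$, with $k=\lfloor pn\rfloor$ and $\ell=n-k-1$, the non-trivial cross-intersecting pairs of maximum product are exactly the $T$-pairs, up to isomorphism.
\end{theorem}

\begin{proof}
Write $T=\{t_1<\dots<t_r\}$. The polynomial $\sum_ip^{t_i-i+1}(1-p)^{i-1}$ is less than $\frac12$ at $p=\frac12$ and equals $1$ at $p=1$. Choose $p\in(\frac12,1)$ where it equals $\frac12$. For large $n$ the set $T$ is admissible. Put $N=\binom na$ and $\lambda=\binom n\ell/N=\frac a{k+1}$. By \eqref{eq:P},
\begin{equation}\label{eq:half}
f(m_T)=\big(\tfrac12+O(\tfrac1n)\big)N,\qquad g(m_T)=\big(\tfrac12+O(\tfrac1n)\big)\lambda N .
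\end{equation}

Suppose that, for infinitely many $n$, some $m\ne m_T$ is optimal. We have $f(m)\le m+n$, and $g(m)\le\lambda(N-m)$ by \eqref{eq:lym}. Comparing with \eqref{eq:half} gives $m=(\frac12+o(1))N$. So $\Delta:=|m-m_T|=o(N)$, and $f(m)-f(m_T)=m-m_T$. Fix a large integer $h>t_r$. Below, $C$ denotes constants that depend only on $T$ and $p$.

\medskip\noindent\textbf{Case 1: $m>m_T$.}
The standard interval starting at $m_T$ with length $\binom{n-h}{a-r}=\Theta(N)$ contains $m$. By \eqref{eq:lym},
\[
K(m)-K(m_T)\ge\Delta\,\frac{a-r}{k-h+r+1}\ge\lambda\Delta\Big(1+\frac{h-C}n\Big).
\]
If $r\ge2$, then $t(m)=t(m_T)$. If $r=1$, then $c(t(m_T))-c(t(m))=\binom{a-t_1}{\ell-1}\le1$, while $K(m)-K(m_T)\ge\ell$. In both cases $g(m)\le g(m_T)-\lambda\Delta(1+\frac{h-C}n)$.

\medskip\noindent\textbf{Case 2: $m<m_T$.}
Put $s=n-t_r$ and $b=a-r+1$. Since $\binom sb=\sum_{i=1}^h\binom{s-i}{b-i+1}+\binom{s-h}{b-h}$, the number $m_T$ is the right end of a standard interval of length $\binom{s-h}{b-h}=\Theta(N)$. This interval contains $m$, and $t(m)=t(m_T)$. By \eqref{eq:lym},
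\[
g(m)-g(m_T)\le\Delta\,\frac{b-h}{s-b+1}\le\lambda\Delta\Big(1-\frac{h-C}n\Big).
\]

If $h$ is large enough, then in either case \eqref{eq:half} yields
\[
\frac{f(m)}{f(m_T)}+\frac{g(m)}{g(m_T)}<2 .
\]
So $f(m)g(m)<P(T)$, a contradiction. Hence $m_T$ is the only optimal number for large $n$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
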